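\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\pol}{pol}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Lr}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}

\begin{document}
\begin{center}
{\Large Finite type of Laurent phenomenon algebras\\[1mm]
is intrinsic but not local}
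\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A cluster algebra is of finite type as soon as all the rank-two algebras
obtained from it by freezing variables are. We show that Laurent phenomenon
algebras admit no such test, in rank two or in any other bounded rank, and we
prove a criterion that takes its place: a Laurent phenomenon algebra over a
unique factorisation domain is of finite type exactly when no nonzero degree
function is nonnegative on it. In rank three, and in arbitrarily large rank,
we construct algebras of infinite type in which every cluster variable lies in
only finitely many seeds. The criterion also shows that finite type survives
specialisation of coefficients, and it disproves the conjecture of Daisey and
Ducat on the Freudenthal variety.
\end{abstract}

\tableofcontents

\section{Introduction}
The finite-type theorem of Fomin and Zelevinsky \cite{FZ} has two parts. One
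is a list, given by the Dynkin diagrams. The other is a local test: a cluster
algebra is of finite type if and only if $|b_{ij}b_{ji}|\leq3$ in each of its
exchange matrices \cite[Theorem~1.8]{FZ}. In other words, infinite type can
always be seen after freezing all but two variables of a suitable seed.

Lam and Pylyavskyy's Laurent phenomenon algebras (LP algebras) replace exchange
binomials by irreducible polynomials \cite{LP}. In rank two, finite type is
again governed by the inequality $bc\leq3$ on the two exchange degrees
\cite[Theorem~6.4]{LP}. In higher rank, finite type has been established one
family at a time. Lam and Pylyavskyy treated graph LP algebras \cite{LPlinear},
and Daisey extended their result to all linear seeds \cite{Daisey}. Daisey and
Ducat verified by computer that the Cayley plane carries an LP structure of
finite type, and conjectured the same for the Freudenthal variety \cite{DD}.
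As they point out, no classification is known from rank three onwards.

In this paper, we give a criterion for finite type that applies to every LP
algebra, and we use it to show that no local test exists. Let $\A$ be an LP
algebra of rank $n$ over a unique factorisation domain $A$. Write $K=\Frac(A)$,
let $\F$ be the ambient field, and let $\U$ be the upper algebra. A
\emph{degree function} is a homomorphism $\delta:\F^\times\to\RR$ such that
\[
 \delta(K^\times)=0,\qquad \delta(g+h)\leq\max\{\delta(g),\delta(h)\},
\]
where $\delta(0)=-\infty$. Thus $-\delta$ is a valuation, and the inequality is
an equality whenever $\delta(g)\ne\delta(h)$. We call $\delta$
\emph{nonnegative} on a subring if it is nonnegative on all nonzero elements of
that subring. Given an initial cluster $x_1,\ldots,x_n$, each $d\in\RR^n$
determines a degree function $\delta_d$ by
\[
 \delta_d\Bigl(\sum_m c_mx^m\Bigr)=\max\{d\cdot m:c_m\ne0\}\qquad(c_m\in K).
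\]
Finally, a \emph{polynomial curve} is a ring homomorphism
$\rho:\U\to\kk[\tau]$, for some field $\kk$, with $\rho(A)\subseteq\kk$ and
$\rho(\U)\not\subseteq\kk$.

\begin{thm}\label{thm:criterion}
For any LP algebra $\A$, the following conditions are equivalent.
\begin{enumerate}
\item $\A$ is of finite type.
\item For each nonzero $d\in\RR^n$, some cluster variable $v$ has
$\delta_d(v)<0$.
\item For each nonzero $d\in\RR^n$, some nonzero $h\in\U$ has $\delta_d(h)<0$.
\item No nonzero degree function is nonnegative on $\A$.
\item No nonzero degree function is nonnegative on $\U$.
\item Some nonzero $H\in\U$ lies in the kernel of every polynomial curve.
\end{enumerate}
\end{thm}

Condition (3) involves no mutation, since membership in $\U$ is a divisibility
condition in a single seed. Condition (4) involves no seed at all, so finite
type depends only on the $K$-algebra $K\otimes_A\A$. From (3) we deduce that
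finite type is preserved when coefficients are specialised
(Corollary~\ref{cor:special}). This removes the obstacle described in
\cite[Remark~1.1]{Daisey}, and finite type for linear seeds then follows in a
few lines (Example~\ref{ex:linear}).

Our second result is that the test of Fomin and Zelevinsky fails, and cannot be
repaired by allowing more unfrozen variables.

\begin{thm}\label{thm:nonlocal}
Let $n\geq3$ with $n\not\equiv5\pmod6$. There is an LP algebra of rank $n$ over
$\Z[t]$ with the following properties.
\begin{enumerate}
\item It is of infinite type.
\item Each cluster variable lies in only finitely many seeds, up to
equivalence.
\item Freezing any variable of any seed gives an LP algebra of finite type. In
particular, $\deg_{x_j}f^i\cdot\deg_{x_i}f^j\leq3$ for all $i\ne j$ in every
seed $(\mathbf x,\mathbf f)$.
\end{enumerate}
For $n=3$, an initial seed is given by
\begin{equation}\label{eq:rank3}
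\begin{aligned}
 f^1&=1+x_2,\qquad f^2=1+x_1^3+x_1x_3,\\
 f^3&=\bigl(x_1^3+1+x_2\bigr)\bigl(x_1^3+(1+x_2)^2\bigr)+(t+1+x_2)x_1^3x_2^2.
\end{aligned}
\end{equation}
\end{thm}

Because the criterion is intrinsic, it can exclude finite type when no seed is
given. Daisey and Ducat consider the varieties $E_m/P_m$ for $m\leq7$, taking
as frozen coefficients the weight coordinates in one orbit of a Coxeter element
\cite[Section~3.3]{DD}. They conjecture that their sequence of finite-type LP
algebras extends to $m=7$ \cite[Section~6]{DD}. We show that it does not.

\begin{thm}\label{thm:E7}
Let $R$ be the homogeneous coordinate ring of the Freudenthal variety
$E_7/P_7\subset\mathbb P^{55}$. Let $K$ be the field generated over $\CC$ by the
weight coordinates in any orbit of length $18$ of a Coxeter element. Then every
LP algebra with $\Frac(A)=K$ and ambient field $\Frac(R)$, whose cluster
variables lie in $KR$, is of infinite type.
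\end{thm}

We build on \cite{Daisey}, from which we take the polynomial residues and the
strategy of finding one element of $\U$ divisible by all cluster variables. We
also use Fei's starfish theorem \cite{FeiBranching}. Up to sign, the functions
$\delta_d$ are the Gauss valuations, or tropical points, which Fei
\cite{FeiTheta} and Cao \cite{Cao} use to study bases and cluster monomials of
LP algebras. Fei also shows that a pair of exchange degrees with product at
least four rules out a finite fan for the Newton polytopes of his bases. For
surfaces, Mandel has characterised finite type in tropical terms \cite{Mandel}.

Section~\ref{sec:prelim} collects the results we quote.
Section~\ref{sec:degree} proves Theorem~\ref{thm:criterion} by a compactness
argument. In Section~\ref{sec:nonlocal}, we obtain the algebras of
Theorem~\ref{thm:nonlocal} from a conserved quantity of a polynomial
recurrence. Section~\ref{sec:E7} proves Theorem~\ref{thm:E7} by finding a conic
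fibration on the Freudenthal variety.

\section{Preliminaries}\label{sec:prelim}
We follow the conventions of \cite{LP,Daisey}. The coefficient ring $A$ is a
unique factorisation domain of any characteristic, and $\F$ is a field of
rational functions in $n\geq1$ variables over $K$. Two elements of $\F$ are
\emph{associated} if their ratio lies in $A^\times$.

\subsection{Seeds, mutation, and finite type}
\begin{defn}[Seed]
A \emph{seed} $S=(\mathbf x,\mathbf f)$ consists of free generators
$x_1,\ldots,x_n$ of $\F$ over $K$, the \emph{cluster variables}, and
irreducible polynomials $f^1,\ldots,f^n\in A[x_1,\ldots,x_n]$, the
\emph{exchange polynomials}. We require that $f^i$ is independent of $x_i$ and
that no $x_j$ divides $f^i$.
\end{defn}

For such a seed we put
\[
 \Lr(S)=A[x_1^{\pm1},\ldots,x_n^{\pm1}],\qquad B_i=A[x_j^{\pm1}:j\ne i].
\]
For nonzero $E\in\Lr(S)$, let $\pol(E)$ be the Laurent monomial multiple of $E$
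that is a polynomial divisible by no $x_j$. Mutation at $i$ produces a seed
$\mu_iS$ in which $x_i$ is replaced by $x_i'$, where
\begin{equation}\label{eq:exchange}
 x_ix_i'=\widehat{f^i}\in B_i,\qquad \pol\bigl(\widehat{f^i}\bigr)=f^i.
\end{equation}
The monomial $\widehat{f^i}/f^i$ and the new exchange polynomials are specified
in \cite[Section~2]{LP}. We shall not need these rules, only that mutation is
reversible.

The LP algebra $\A$ is generated over $A$ by the cluster variables of all seeds
$T$ reached from $S$, and its upper algebra is $\U=\bigcap_T\Lr(T)$. The Laurent
phenomenon states that $\A\subseteq\U$ \cite[Theorem~5.1]{LP}. Seeds are
\emph{equivalent} when their cluster variables and exchange polynomials are
respectively associated. The algebra is \emph{of finite type} when it has a
normalisation with finitely many seeds \cite[Section~3.4]{LP}. By
Proposition~\ref{prop:Daisey}(3) below, this means simply that there are
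finitely many classes of associated cluster variables.

To \emph{freeze} a variable $u$ of a seed is to keep only the seeds reached
without mutating $u$. These form an LP algebra of rank $n-1$ over
$A[u^{\pm1}]$, after each exchange polynomial is multiplied by a power of $u$
\cite[Section~3.5]{LP}.

\subsection{The upper algebra}
\begin{prop}\label{prop:upper}
For any seed $S$ one has $\U=\U_1\cap\cdots\cap\U_n$, where
\begin{equation}\label{eq:Ui}
 \U_i=B_i[x_i,f^i/x_i]
 =\Bigl\{\sum_jb_jx_i^j: b_j\in B_i,\ (f^i)^j\mid b_{-j}\text{ for }j>0\Bigr\}.
\end{equation}
\end{prop}
\begin{proof}
Substituting \eqref{eq:exchange} into $\sum_jb_jx_i^j$ shows that
$\U_i=\Lr(S)\cap\Lr(\mu_iS)$. That these rings intersect in $\U$ is
\cite[Theorem~1.3]{FeiBranching}; see also \cite[Proposition~3.3]{Daisey}.
\end{proof}

\begin{prop}\label{prop:Daisey}
The following hold in every LP algebra.
\begin{enumerate}
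\item Cluster variables are prime elements of $\U$, and $\U^\times=A^\times$.
\item Each cluster variable $v$ admits a polynomial curve with kernel $v\U$.
\item Seeds with associated clusters are equivalent. If there are finitely many
classes of cluster variables, then the algebra is of finite type.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Lemmas~3.4, 3.5 and 5.5, and Proposition~5.6]{Daisey}.
\end{proof}

\begin{lem}\label{lem:divisors}
A nonzero $H\in\U$ is divisible in $\U$ by only finitely many classes of
cluster variables.
\end{lem}
\begin{proof}
Suppose that $v_1,\ldots,v_N$ divide $H$, and are associated neither to each
other nor to any $x_i$. They are distinct primes of $\U$, so their product
divides $H$. None of them divides a monomial in the $x_i$, so none is a unit of
$\Lr(S)$. Hence $N$ is at most the number of prime factors of $H$ in $\Lr(S)$,
counted with multiplicity.
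\end{proof}

\section{Degree functions and finite type}\label{sec:degree}
Throughout this section $S$ is the initial seed, used to define the functions
$\delta_d$.

\subsection{Monomial degree functions}
A degree function $\delta$ is \emph{monomial} in a seed with cluster $\mathbf q$
if the degree of each Laurent polynomial in $\mathbf q$ over $K$ is the largest
degree of one of its terms. The degree functions monomial in $S$ are exactly
the $\delta_d$. The next lemma is standard; compare \cite{FeiTheta}.

\begin{lem}\label{lem:monomial}
A degree function that is monomial in one seed is monomial in every seed.
\end{lem}
\begin{proof}
It suffices to pass from $S$ to $\mu_iS$. Clearing denominators shows that
$\delta(\sum_jb_jx_i^j)=\max_j\delta(b_jx_i^j)$ for all $b_j\in\Frac(B_i)$. By
\eqref{eq:exchange}, $b_j(x_i')^j$ is a $\Frac(B_i)$-multiple of $x_i^{-j}$. So
the same formula holds with $x_i'$ in place of $x_i$. The restriction of
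$\delta$ to $B_i$ is already monomial.
\end{proof}

Let $v$ be a variable of a seed $T$. Consider the degree function monomial in
$T$ that takes the value $-1$ on $v$ and $0$ on the other variables of $T$. By
Lemma~\ref{lem:monomial}, it equals $\delta_d$ for a nonzero vector
$d=d(v,T)\in\RR^n$.

\begin{lem}\label{lem:negative}
If $d=d(v,T)$ and $h\in\U$ satisfies $\delta_d(h)<0$, then $h\in v\U$.
\end{lem}
\begin{proof}
Use the rings \eqref{eq:Ui} of the seed $T$, with $v$ in position $i$. The
hypothesis says that $h\in vB_i[v]$, so $h/v\in\U_i$. For $j\ne i$, the
variable $v$ is a unit of $\U_j$, so $h/v\in\U_j$ as well.
\end{proof}

\begin{prop}[Compactness]\label{prop:compact}
Let $Z\subseteq\RR^n$ be closed and stable under positive scaling. Suppose that
no $\delta_d$ with $0\ne d\in Z$ is nonnegative on $\U$. Then there are nonzero
$h_1,\ldots,h_N\in\U$ with
\begin{equation}\label{eq:cover}
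 \min_j\delta_d(h_j)<0\qquad(0\ne d\in Z).
\end{equation}
Moreover, only finitely many classes of cluster variables $v$ lie in a seed $T$
with $d(v,T)\in Z$.
\end{prop}
\begin{proof}
For nonzero $h\in\U$, the function $d\mapsto\delta_d(h)$ is continuous and
positively homogeneous. The open sets on which these functions are negative
cover the compact set of unit vectors in $Z$. A finite subcover gives
\eqref{eq:cover}. If $d(v,T)\in Z$, then $v$ divides $h_1\cdots h_N$ by
Lemma~\ref{lem:negative}. Now apply Lemma~\ref{lem:divisors}.
\end{proof}

\subsection{The cones of leading exponents}
For the converse we use an analogue of the $\mathbf g$-vector cones of a
cluster algebra.

\begin{prop}\label{prop:cones}
If $\A$ is of finite type and $0\ne d\in\RR^n$, then $\delta_d(v)<0$ for some
cluster variable $v$.
\end{prop}
\begin{proof}
Order $\Z^n$ by the value of $d\cdot m$, breaking ties lexicographically. Taking
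the largest exponent of a Laurent polynomial in $\mathbf x$ extends to a
homomorphism $g:\F^\times\to\Z^n$. It vanishes on $K^\times$, and
$\delta_d(h)=d\cdot g(h)$. If finitely many elements have distinct values of
$g$, then their sum has the largest of these values.

We claim that $g(q_1),\ldots,g(q_n)$ is a basis of $\Z^n$ for every cluster
$\mathbf q$. This holds initially. If it holds for $\mathbf q$, then the terms
of an exchange Laurent polynomial in $\mathbf q$ have distinct values of $g$.
The exchange relation therefore gives
\begin{equation}\label{eq:opposite}
 g(q_i')\in-g(q_i)+\sum_{j\ne i}\Z\,g(q_j),
\end{equation}
and the claim follows by induction.

Each seed thus determines a full-dimensional simplicial cone, and there are
finitely many such cones. Let $C$ be their union, and let $W$ be the union of
their faces of codimension at least two. By \eqref{eq:opposite}, every facet of
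one of the cones is also a facet of a cone on its other side. Hence
$C\setminus W$ is both open and closed in the connected set $\RR^n\setminus W$.
Since $C$ is closed, $C=\RR^n$. In particular, $-d$ is a nonnegative combination
of vectors $g(v)$, and one of these must satisfy $d\cdot g(v)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Proposition~\ref{prop:cones} shows that (1) implies (2). Assume (2), and let
$\delta$ be nonnegative on $\A$. Put $d=(\delta(x_1),\ldots,\delta(x_n))$. Then
$\delta\leq\delta_d$ on $\Lr(S)$, so (2) forces $d=0$. Now $\delta$ vanishes on
$\A\setminus\{0\}$, and hence on $\F^\times$. This proves (4). Clearly (4)
implies (5), and (5) implies (3). Proposition~\ref{prop:compact} with
$Z=\RR^n$ shows that (3) implies (1).

Assume (3) again, choose $h_j$ as in \eqref{eq:cover} for $Z=\RR^n$, and set
$H=x_1\cdots x_nh_1\cdots h_N$. Suppose that a polynomial curve $\rho$ has
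$\rho(H)\ne0$. It then extends to a map $\Lr(S)\to\kk(\tau)$. The vector
$d=(\deg\rho(x_i))_i$ is nonzero, since the image of $\rho$ is not contained in
$\kk$. For some $j$ we obtain $\deg\rho(h_j)\leq\delta_d(h_j)<0$, which is
impossible for a nonzero polynomial. Thus (6) holds.

Finally, an element $H$ as in (6) is divisible by every cluster variable, by
Proposition~\ref{prop:Daisey}(2). So Lemma~\ref{lem:divisors} gives (1).
\end{proof}

\subsection{Specialisation}
\begin{cor}\label{cor:special}
Let $\pi:A\to A'$ be a homomorphism of unique factorisation domains. Let
$S=(\mathbf x,\mathbf f)$ and $S'=(\mathbf x,\mathbf g)$ be seeds over $A$ and
$A'$ respectively, such that $\pi(f^i)$ is a nonzero multiple of $g^i$ for each
$i$. If $S$ generates an LP algebra of finite type, then so does $S'$.
\end{cor}
\begin{proof}
Let $\Omega$ be an algebraic closure of $K'=\Frac(A')$. By Chevalley's extension
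theorem, $\pi$ extends to a map $V\to\Omega$ on a valuation ring $V$ of $K$,
with kernel the maximal ideal. Given $d\ne0$, choose a nonzero $h\in\U$ with
$\delta_d(h)<0$. Divide $h$ by one of its coefficients, so that it is defined
over $V$ and $\pi(h)\ne0$.

The divisibilities \eqref{eq:Ui} still hold over $K$. Some coefficient of $f^i$
is a unit of $V$, so they hold over $V$ by Gauss's lemma. Hence $\pi(h)$
satisfies the divisibility conditions of $S'$ over $\Omega$. For Laurent
polynomials supported on the exponents of $h$, these conditions are homogeneous
linear equations over $K'$. They therefore have a nonzero solution over $K'$.
Clearing denominators gives an element of the upper algebra of $S'$ on which
$\delta_d$ is negative.
\end{proof}

\begin{example}\label{ex:linear}
We recover finite type for linear seeds, using the minors of
\cite{LPlinear,Daisey}. By Corollary~\ref{cor:special}, we may assume that the
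coefficients of $f^\ell=a_0^\ell+\sum_{j\ne\ell}a_j^\ell x_j$ are indeterminates
over $\Z$. Let $d\ne0$. If some $d_i<0$, take $h=x_i$. Otherwise let $I$ be the
set of indices at which $d$ attains its maximum $D>0$. Form the $I\times I$
matrix $N$ with $N_{\ell\ell}=f^\ell$ and $N_{\ell j}=-a_j^\ell x_j$, and put
$h=\det N/\prod_{\ell\in I}x_\ell$. This is a nonzero polynomial in the
$f^\ell/x_\ell$, so it lies in $\U$. The entries of $N$ have degree at most $D$
and its row sums have degree less than $D$. Hence $\delta_d(h)<0$.
\end{example}

\section{Locally finite algebras of infinite type}\label{sec:nonlocal}
A monomial degree function that vanishes on a cluster variable has its values
in a group generated by $n-1$ real numbers. In view of
Proposition~\ref{prop:compact}, we therefore seek an algebra of infinite type
whose nonzero nonnegative degree functions all take $n$ rationally independent
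values.

\subsection{Recognising an upper algebra}
\begin{lem}\label{lem:tower}
Let $x_1,\ldots,x_n$ be free generators of $\F$ over $K$, and let
$R=A[\mathbf x,w_1,\ldots,w_n]\subseteq\F$ be a unique factorisation domain such
that
\[
 x_iw_i\in A[\mathbf x,w_1,\ldots,w_{i-1}]\qquad(1\leq i\leq n).
\]
Then $x_iw_i\in B_i[x_i]$. Let $E_i\in B_i$ be its constant term. If every $E_i$
is irreducible in $B_i$, and all but at most one of the $x_i$ are prime in $R$,
then the polynomials $f^i=\pol(E_i)$ define a seed with upper algebra $R$.
\end{lem}
\begin{proof}
Fix $i$. Each $x_j$ with $j\ne i$ is a unit of $B_i$. Induction on $j$ therefore
gives $w_j\in B_i[x_i]$ for $j<i$, and $w_j\in B_i[x_i,w_i]$ for $j>i$. In
particular $x_iw_i\in B_i[x_i]$, and $w_i-E_i/x_i\in B_i[x_i]$. The $f^i$ satisfy
the seed axioms, and we obtain
\[
 R[x_j^{-1}:j\ne i]=B_i[x_i,w_i]=\U_i.
\]
By \eqref{eq:Ui}, $x_i$ is not a unit of $\U_i$, so it divides no other $x_j$ in
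$R$. The primality hypothesis now makes the $x_i$ pairwise coprime. Every prime
of $R$ thus remains prime in at least one of the localisations $\U_i$, and so
their intersection is $R$.
\end{proof}

For the rest of the section we take
\[
 R=\Z[v_0,\ldots,v_n],\qquad A=\Z[t],\qquad\F=\Frac(R),
\]
where $R$ is a polynomial ring and $t$ is a nonconstant element of $R$. Every
degree function then satisfies $\delta(t)=0$. We shall use the following
observation several times: if $\delta$ is nonnegative on $R$, then a nonzero
integer polynomial expression in elements of $R$ of degree zero again has
degree zero.

\begin{lem}\label{lem:multiaffine}
Let $\delta$ be nonnegative on $R$, and put $J=\{j\in[0,n]:\delta(v_j)>0\}$.
Suppose that the monomial $v_0\cdots v_n$ occurs in $t$, and that $t$ has degree
one in $v_j$ for each $j\in J$. Then $\delta=0$.
\end{lem}
\begin{proof}
Expand $t$ in the variables indexed by $J$. Its nonzero coefficients have degree
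zero, so the term in $\prod_{j\in J}v_j$ has larger degree than all the others.
Thus $0=\delta(t)=\sum_{j\in J}\delta(v_j)$. Hence $J$ is empty, and $\delta$
vanishes on $R\setminus\{0\}$.
\end{proof}

\begin{example}
These lemmas already give many algebras of finite type. Let $t$ have degree one
in every $v_j$, with coefficient $1$ at $v_0\cdots v_n$. Put $x_0=t$, and write
$x_{i-1}=x_iv_{i-1}+Q_i$ with $x_i,Q_i\in\Z[v_i,\ldots,v_n]$. Suppose that
$x_1,\ldots,x_n$ are irreducible. Lemma~\ref{lem:tower} applies to these
relations in the order $i=n,\ldots,1$. Indeed, $E_i-x_{i-1}$ is a Laurent
polynomial in $x_{i+1},\ldots,x_n$, and for $i\geq2$ it is nonzero because
$x_i\nmid x_{i-1}$. So $R$ is an upper LP algebra. It is of finite type by
Lemma~\ref{lem:multiaffine} and Theorem~\ref{thm:criterion}.
\end{example}

\subsection{A polynomial recurrence}
Let $n\geq3$ and put $r=n-1$. Extend the generators $v_0,\ldots,v_{r+1}$ to a
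sequence $(v_k)_{k\in\Z}$ in $R$ by
\begin{equation}\label{eq:rec}
 v_kv_{k+r}=v_{k-1}+v_{k+r+1}\qquad(k\in\Z).
\end{equation}
Any $r+2$ consecutive terms generate $R$ freely. Hence the \emph{shift}
$\sigma:v_k\mapsto v_{k+1}$ and the \emph{reflection} $v_k\mapsto v_{r+1-k}$ are
automorphisms of $R$. The excluded case $r=1$ is the classical Fibonacci trace
map, for which the quantity below is the Markov--Fricke cubic.

\begin{lem}[Conserved quantity]\label{lem:t}
The element
\begin{equation}\label{eq:t}
 t=v_{c-r}v_cv_{c+r}-\sum_{k=c-r}^{c+1}v_kv_{k+r-1}
\end{equation}
is independent of $c\in\Z$, and is fixed by the shift and the reflection. As a
polynomial in $v_0,\ldots,v_{r+1}$, it contains the monomial $v_0\cdots v_{r+1}$
and has degree one in each of $v_1,\ldots,v_r$.
\end{lem}
\begin{proof}
By \eqref{eq:rec}, increasing $c$ by one changes the cubic term by
\[
 (v_{c-r}+v_{c+2})v_{c+r+1}-v_{c-r}(v_{c-1}+v_{c+r+1})
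 =v_{c+2}v_{c+r+1}-v_{c-r}v_{c-1}.
\]
The sum changes by the same amount. The shift and the reflection replace $c$ by
$c+1$ and $r+1-c$ respectively, so both fix $t$.

For $0\leq j\leq r-1$, the top homogeneous part of $v_{-j}$ is
$v_0v_rv_{r-1}\cdots v_{r-j+1}$. Taking $c=1$, the cubic term has top part
$v_0\cdots v_{r+1}$, whereas each term of the sum has total degree at most
$r+1$.

Now fix $1\leq c\leq r$. The terms $v_{r+2},\ldots,v_{c+r}$ are computed from
\eqref{eq:rec} with $1\leq k\leq c-1$, and the terms $v_{-1},\ldots,v_{c-r}$ from
\eqref{eq:rec} with $c-r+1\leq k\leq0$. None of these relations contains $v_c$.
So $v_c$ enters \eqref{eq:t} only where it is displayed, and there it has
exponent one because $r\geq2$.
\end{proof}

From now on $t$ denotes the element \eqref{eq:t}. Define
\[
 y=v_0v_{r-1}-1,\qquad
 z=v_0v_{2r}-v_{2r-1}-v_1=yv_{2r-1}-v_0v_{r-2}-v_1.
\]

\begin{prop}\label{prop:seed}
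There is a seed over $\Z[t]$ with cluster $\{v_0,\ldots,v_{r-2},y,z\}$ and upper
algebra $R$. It generates an LP algebra of infinite type.
\end{prop}
\begin{proof}
The definitions of $y$ and $z$, the recurrence, and \eqref{eq:t} with $c=r$ give
\begin{align*}
 v_0\cdot v_{r-1}&=1+y,\\
 y\cdot v_{2r-1}&=z+v_0v_{r-2}+v_1,\\
 v_k\cdot v_{k+r}&=v_{k-1}+v_{k+r+1}\qquad(k=r-2,r-3,\ldots,1),\\
 z\cdot v_r&=t+\sum_{\substack{0\leq k\leq r+1\\k\ne1,r}}v_kv_{k+r-1}.
\end{align*}
In the last line, read $v_{2r}$ as $v_{r-1}v_{2r-1}-v_{r-2}$. These $n$ relations
then have the triangular form of Lemma~\ref{lem:tower}, with the first factor on
each left side as $x_i$ and the second as $w_i$. The $x_i$ and $w_i$ include all
of $v_0,\ldots,v_{r+1}$. In particular, $t$ and the $x_i$ generate $\F$ over
$\QQ$, so they are algebraically independent.

The first constant term $E_i$ is $1+y$. The last is $t$ plus a Laurent
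polynomial over $\Z$. Both are irreducible. Each remaining right side is a
Laurent polynomial with nonnegative coefficients. It contains $z$ in exactly one
term, which has coefficient one, is linear in $z$, and does not involve $x_i$.
It also has a term free of both $z$ and $x_i$, namely $v_0v_{r-2}$ or $v_{k-1}$.
So $E_i$ is linear in $z$, with unit leading coefficient and nonzero constant
coefficient, and is again irreducible. Since $v_0,\ldots,v_{r-2},y$ are prime in
$R$, Lemma~\ref{lem:tower} gives a seed with $\U=R$.

Let $\rho$ be a polynomial curve with kernel $v_0R$, as in
Proposition~\ref{prop:Daisey}(2). Since $\sigma$ fixes $A$, the composite
$\rho\sigma^{-k}$ is a polynomial curve with kernel $v_kR$. By \eqref{eq:rec},
the total degrees of $v_{r+1},v_{r+2},\ldots$ increase strictly. No nonzero
element of $R$ lies in all these kernels, so condition (6) of
Theorem~\ref{thm:criterion} fails.
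\end{proof}

\begin{example}\label{ex:rank3}
For $n=3$, write $(x_1,x_2,x_3)=(v_0,y,z)$, so that $v_1=(1+x_2)/x_1$. Then
$E_1=1+x_2$ and $E_2=x_3+x_1^2+x_1^{-1}$. The last relation is
$x_3v_2=t+v_0v_1+v_3v_4$. At $x_3=0$ we have $v_3=(x_1^2+v_1)/x_2$ and
$v_4=(x_1+v_1^2)/x_2$. Clearing denominators gives the seed \eqref{eq:rank3}.
\end{example}

\subsection{The nonnegative degree functions}
Fix a degree function $\delta$ that is nonnegative on $R$, and put
$d_k=\delta(v_k)\geq0$. Say that the index $k$ \emph{rises} if
$d_{k+r+1}>d_{k-1}$ and \emph{falls} if $d_{k+r+1}<d_{k-1}$. The recurrence
gives
\begin{equation}\label{eq:trop}
 d_k+d_{k+r}\leq\max\{d_{k-1},d_{k+r+1}\},
\end{equation}
with equality whenever $k$ rises or falls. Composing $\delta$ with the
reflection replaces the index $k$ by $1-k$ and interchanges rising with falling.

\begin{lem}\label{lem:rise}
If $j$ rises, then no $k\geq j$ falls, and $d_{k+r+1}=d_k+d_{k+r}$ for all
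$k\geq j$.
\end{lem}
\begin{proof}
We may take $j=0$, so that $d_{r+1}=d_0+d_r>d_{-1}$. If $d_1+d_r>0$, then
$\delta(v_1v_{r+1})>d_0$, and so $1$ rises.

Otherwise $d_1=d_r=0$ and $d_0=d_{r+1}>d_{-1}$. In this case
$\delta(v_1v_r-1)=0$, and the identity
\[
 v_{r+2}=(v_1v_r-1)v_0-v_1v_{-1}
\]
gives $d_{r+2}=d_0=d_1+d_{r+1}$. Thus both assertions hold for $k=1$.
Furthermore $\delta(v_2v_{r+2})>0=d_1$, so $2$ rises. In either case the lemma
follows by induction.
\end{proof}

Call $j$ a \emph{turning point} if no $k\leq j$ rises and no $k>j$ falls. The
next lemma is where the conserved quantity enters.

\begin{lem}\label{lem:turn}
If there is a turning point, then $\delta=0$.
\end{lem}
\begin{proof}
After a shift, the turning point is $0$. This property is preserved by the
reflection. It is enough to prove that $d_{r+1}=0$: reflection then gives
$d_0=0$, and Lemmas~\ref{lem:multiaffine} and \ref{lem:t} give $\delta=0$.

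Suppose that $d_{r+1}>0$, and put $\alpha=d_{-1}$ and $\beta=d_{2r}$. As $0$ does
not rise,
\[
 \alpha\geq d_{r+1}>0,\qquad\alpha\geq d_0+d_r.
\]
As none of $1,\ldots,r-1$ falls, \eqref{eq:trop} gives
$0<d_{r+1}\leq d_{r+2}\leq\cdots\leq d_{2r}=\beta$ and
\[
 d_k<d_k+d_{k+r}\leq\beta\qquad(1\leq k\leq r-1).
\]
Take $c=r$ in \eqref{eq:t} and use $v_0v_r-v_{r+1}=v_{-1}$. The result is
\[
 G:=v_{-1}v_{2r}-v_rv_{2r-1}
 =t+v_0v_{r-1}+v_1v_r+\sum_{k=2}^{r-1}v_kv_{k+r-1}.
\]
Each term of the final sum has degree at most $\beta$, and the three other terms
on the right have degree less than $\alpha+\beta$. Hence
\begin{equation}\label{eq:G}
 \delta(G)<\alpha+\beta.
\end{equation}
Since $\delta(v_{-1}v_{2r})=\alpha+\beta$, this forces
$d_r+d_{2r-1}=\alpha+\beta$. But $d_r\leq\alpha-d_0$ and
$d_{2r-1}\leq\beta-d_{r-1}$, so
\begin{equation}\label{eq:forced}
 d_0=d_{r-1}=0,\qquad d_r=\alpha,\qquad d_{2r-1}=\beta.
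\end{equation}

In particular, we have shown that a turning point $j$ with $d_{j+r+1}>0$ must
have $d_j=0$. If $\alpha=d_{r+1}$, then $0$ does not fall, so $-1$ is also a
turning point. This is impossible, since $d_r=d_{-1}=\alpha>0$. Therefore
$d_{r+1}<\alpha$. Now write
\[
 G=v_r\,(yv_{2r-1}-v_0v_{r-2})-v_{r+1}v_{2r}.
\]
By \eqref{eq:forced}, $\delta(y)=0$ and $\delta(yv_{2r-1})=\beta$. Also
$\delta(v_0v_{r-2})=d_{r-2}<\beta$, including when $r=2$. So the first product
has degree $\alpha+\beta$, while the second has the smaller degree
$d_{r+1}+\beta$. This contradicts \eqref{eq:G}.
\end{proof}

\begin{prop}\label{prop:irrational}
Suppose that $n\not\equiv5\pmod6$. Every nonzero degree function that is
nonnegative on $R$ takes $n$ values that are linearly independent over $\QQ$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:turn}, there is no turning point, so some index rises or
falls. After reflecting, we may assume that some index rises. If $j$ were the
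least such index, then $j-1$ would be a turning point by Lemma~\ref{lem:rise}.
The rising indices are therefore unbounded below, and the same lemma gives
\[
 d_{k+n}=d_k+d_{k+n-1}\qquad(k\in\Z).
\]
The companion matrix $M$ of this recurrence is invertible and nonnegative. It is
primitive, because its directed graph is an $n$-cycle with a loop. The nonzero
vector $(d_0,\ldots,d_{n-1})$ lies in $M^j\RR_{\geq0}^n$ for every $j\geq0$. By
the Perron--Frobenius theorem, it is a positive multiple of
$(1,\lambda,\ldots,\lambda^{n-1})$, where $\lambda>1$ satisfies
$\lambda^n=\lambda^{n-1}+1$.

The number $-1/\lambda$ is a root of $X^n-X-1$ when $n$ is even, and of
$X^n+X+1$ when $n$ is odd. By Selmer's theorem \cite[Theorem~1]{Selmer}, the
first polynomial is always irreducible over $\QQ$, and the second is irreducible
when $n\not\equiv2\pmod3$. Hence $\lambda$ has degree $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
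Take the algebra of Proposition~\ref{prop:seed}, which satisfies (1). For $n=3$,
its seed was computed in Example~\ref{ex:rank3}.

Let $u$ be any cluster variable, and put $Z=\{d\in\RR^n:\delta_d(u)=0\}$. This
set is closed and stable under positive scaling. For $d\in Z$, the function
$\delta_d$ is monomial in a seed containing $u$, by Lemma~\ref{lem:monomial}.
Its values thus lie in the group generated by the degrees of the other $n-1$
variables of that seed. By Proposition~\ref{prop:irrational}, it is not
nonnegative on $\U=R$ unless $d=0$. So Proposition~\ref{prop:compact} applies to
$Z$.

If $v$ and an associate of $u$ are distinct variables of a seed $T$, then
$d(v,T)\in Z$. Hence only finitely many classes of variables share a seed with
$u$. Proposition~\ref{prop:Daisey}(3) now gives (2), and shows that every
algebra obtained by freezing one or more variables is of finite type. Freezing
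all variables but $x_i$ and $x_j$ preserves their exchange degrees, so the
inequality in (3) follows from the rank-two classification
\cite[Theorem~6.4]{LP}.
\end{proof}

\begin{remark}
The congruence condition on $n$ was used only for the irreducibility of a
trinomial. We do not know whether this construction has property (2) when
$n\equiv5\pmod6$.
\end{remark}

\section{The Freudenthal variety}\label{sec:E7}
In this section $R$ and $K$ are as in Theorem~\ref{thm:E7}, and $\F=\Frac(R)$.
We shall place $KR$ inside the coordinate ring of an affine conic whose two
points at infinity are conjugate. The order of pole at infinity will then be a
nonnegative degree function.

\subsection{Coordinates adapted to a Coxeter element}
A Coxeter element $w$ of $E_7$ satisfies $w^9=-1$, and its orbits on the $56$
minuscule weights have lengths $18,18,18,2$ \cite[Section~3.2]{DD}. Write the
short orbit as $\{\omega,-\omega\}$. The stabiliser of $\omega$ is the Weyl
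group $W(E_6)$. It contains $w^2$, which has order nine, and it splits the
weights as $1+27+27+1$.

Let $c$ be the coordinate of weight $\omega$, and let $X$ be the tuple of the
$27$ coordinates whose weights pair positively with $\omega$, other than $c$.
Up to rescaling coordinates, the part $c\ne0$ of the cone over the Freudenthal
variety is parametrised by
\begin{equation}\label{eq:param}
 \bigl(c,\ X,\ c^{-1}dN(X),\ c^{-2}N(X)\bigr),
\end{equation}
where $N$ is the invariant cubic of $E_6$ \cite[Section~2.3.2]{CMP}. The
derivative of $N$ with respect to a coordinate gives the coordinate of opposite
weight. Since $w^9=-1$, an orbit of length $18$ consists of a $w^2$-orbit of nine
entries of $X$, together with their nine opposites.

The cubic $N$ is a signed sum of $45$ squarefree monomials, corresponding to the
tritangent trios among the $27$ lines on a cubic surface. The signs will play no
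role.

\begin{lem}\label{lem:labels}
The entries of $X$ can be labelled $a_i,y_i,z_i$, with $i\in\Z/9$, so that the
chosen $w^2$-orbit is $\{a_i\}$ and the monomials of $N$ are
\begin{equation}\label{eq:trios}
\begin{gathered}
 a_ia_{i+3}a_{i+6},\qquad y_iy_{i+3}y_{i+6},\qquad z_iz_{i+3}z_{i+6},\qquad
 a_iy_iz_i,\\
 a_{i-1}a_{i+1}y_i,\qquad y_{i-2}y_{i+2}z_i,\qquad z_{i-4}z_{i+4}a_i.
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
The $27$ lines and $45$ trios form a generalised quadrangle of order $(2,4)$,
which is unique up to isomorphism \cite[Chapters~5--6]{PT}. Its automorphism
group is $W(E_6)$ \cite[Chapter~9]{Dolgachev}, and this group has a single
conjugacy class of elements of order nine \cite{Carter}.

The $45$ triples \eqref{eq:trios} are preserved by $i\mapsto i+1$ and by
$(a_i,y_i,z_i)\mapsto(y_{2i},z_{2i},a_{2i})$. Together these act transitively on
the $27$ symbols, so the axioms of a generalised quadrangle need only be checked
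at $a_0$. This symbol lies in five triples, whose other members are the ten
distinct symbols
\[
 a_{\pm2},\quad a_{\pm3},\quad y_0,\quad y_{\pm1},\quad z_0,\quad z_{\pm4}.
\]
Inspection of \eqref{eq:trios} shows that each of the remaining triples contains
exactly one of these ten. Thus \eqref{eq:trios} is the quadrangle above. By
conjugacy, we can choose the identification so that $w^2$ acts as
$i\mapsto i+1$. The second symmetry permutes its three orbits cyclically, so the
chosen orbit can be taken to be $\{a_i\}$.
\end{proof}

Put $b_i=\partial N/\partial a_i$. Then $K=\CC(a_i,b_i/c:i\in\Z/9)$, and
\begin{equation}\label{eq:b}
 b_i=\pm y_iz_i\pm a_{i-2}y_{i-1}\pm a_{i+2}y_{i+1}
 \pm z_{i+4}z_{i+5}\pm a_{i+3}a_{i+6}.
\end{equation}

\subsection{A conic fibration}
Define subfields of $\F$ by
\[
 \kk_0=\CC(a_0,\ldots,a_8,z_1,z_2,z_3,z_6,z_7,z_8),\qquad
 \kk=\kk_0(y_4,y_5,c,b_0,\ldots,b_8).
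\]
Note that $K\subseteq\kk$.

\begin{prop}\label{prop:conic}
We have $KR\subseteq\kk[z_4,z_5]\cong\kk[Z_4,Z_5]/(Q)$, where $Q$ is a quadratic
polynomial whose homogeneous part $Q_2$ of degree two is irreducible over $\kk$.
\end{prop}
\begin{proof}
Write $g\equiv h$ when $g-h\in\kk$. Equations \eqref{eq:b} for $i=3,2,1,4$ read
\begin{align*}
 a_1y_2&\equiv\pm z_3y_3,&
 a_0y_1&\equiv\pm z_2y_2\pm a_4y_3,\\
 \pm z_1y_1\pm a_3y_2&\equiv a_8y_0\pm z_6z_5,&
 y_4z_4&\equiv\pm a_2y_3\pm z_8z_0.
\end{align*}
The first three give $Dy_3\equiv a_8y_0\pm z_6z_5$, where
\[
 D=\pm\frac{z_1z_2z_3}{a_0a_1}\pm\frac{a_4z_1}{a_0}\pm\frac{a_3z_3}{a_1}
 \in\kk_0^\times.
\]
Negating all indices gives the same relations for $i=6,7,8,5$, with an element
$D'\in\kk_0^\times$ involving only the $a_i$ and $z_6,z_7,z_8$. Eliminating $y_3$
and $y_6$, we find
\[
 y_4z_4\equiv py_0+qz_0+sz_5,\qquad y_5z_5\equiv p'y_0+q'z_0+s'z_4,
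\]
where all six coefficients lie in $\kk_0^\times$, and
\[
 p=\pm a_2a_8/D,\qquad q=\pm z_8,\qquad p'=\pm a_1a_7/D',\qquad q'=\pm z_1.
\]
The determinant $\Delta=pq'-p'q$ is nonzero, because $pq'$ depends on $z_2$ and
$p'q$ does not. Solving for $y_0$ and $z_0$ gives
\[
 \Delta y_0\equiv\alpha z_4-\beta z_5,\qquad
 \Delta z_0\equiv\eta z_5-\gamma z_4,
\]
with
\[
 \alpha=q'y_4+qs',\quad\beta=qy_5+q's,\quad
 \gamma=p'y_4+ps',\quad\eta=py_5+p's.
\]
Thus every $y_i$ and $z_i$ is an affine-linear function of $z_4,z_5$ over $\kk$.
By \eqref{eq:param}, $KR\subseteq\kk[z_4,z_5]$ and $\F=\kk(z_4,z_5)$.

The remaining equation \eqref{eq:b}, with $i=0$, becomes $Q(z_4,z_5)=0$ for a
quadratic polynomial $Q$ over $\kk$ with
\[
 Q_2=(\alpha Z_4-\beta Z_5)(\eta Z_5-\gamma Z_4)+\epsilon Z_4Z_5,
 \qquad\epsilon=\pm\Delta^2.
\]
This form is nonzero, since $\alpha\gamma\ne0$. So $\F$ has transcendence degree
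at most one over $\kk$. But $\F$ has transcendence degree $28$ over $\CC$, and
$\kk$ was defined by $27$ generators. These generators are therefore
algebraically independent, and $\F$ has transcendence degree exactly one over
$\kk$.

A direct expansion gives $\alpha\eta-\beta\gamma=\Delta(y_4y_5-ss')$. Hence the
discriminant of $Q_2$ is
\[
 (\alpha\eta+\beta\gamma+\epsilon)^2-4\alpha\beta\gamma\eta
 =G^2+4\epsilon\beta\gamma,\qquad G=\Delta(y_4y_5-ss')+\epsilon.
\]
Suppose that this is a square in $\kk$. Since $\kk$ is purely transcendental
over $\kk_0(y_4,y_5)$, it is the square of some $W\in\kk_0[y_4,y_5]$. Then
\[
 (W+G)(W-G)=4\epsilon\beta\gamma.
\]
The polynomials $\beta$ and $\gamma$ have degree one in $y_4,y_5$, while the two
factors on the left differ by $2G$, of degree two. So one factor lies in
$\kk_0^\times$ and the other in $\kk_0^\times\beta\gamma$. The coefficient of the
monomial $y_4$ in $\beta\gamma$ is $p'q's\ne0$, whereas in $G$ it is zero. This
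contradiction shows that $Q_2$ is irreducible.

Consequently $Q$ is irreducible too. It generates the kernel of
$\kk[Z_4,Z_5]\to\F$, since that kernel is a prime ideal of height one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E7}]
Filter $\kk[Z_4,Z_5]/(Q)$ by total degree. The associated graded ring is
$\kk[Z_4,Z_5]/(Q_2)$, which is a domain by Proposition~\ref{prop:conic}. The
filtration degree is therefore additive on products, and extends to a degree
function $\delta$ on $\F$. It vanishes on $K^\times$, is nonnegative on $KR$, and
has $\delta(z_4)=1$. Any LP algebra as in the statement is contained in $KR$, so
it fails condition (4) of Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
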